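\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OOO}{\mathcal O}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Serre's problem for Coxeter groups]
{Pencils on normal varieties and \\ Serre's problem for Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Coxeter groups that are fundamental groups of smooth,
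or normal, complex algebraic varieties.
The proof rests on a factorization theorem for homomorphisms to Coxeter groups,
and the method also gives the classification for a large class of Shephard groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All varieties are complex, reduced and irreducible,
and $\pi_1$ refers to the classical topology.
A group is \emph{quasi-projective} if it is the fundamental group
of a smooth quasi-projective variety.

Let $M=(m_{st})$ be a Coxeter matrix on a finite set $S$, and let
$$
W=\gen{\,S \mid s^2=1,\ (st)^{m_{st}}=1\ \text{for}\ m_{st}<\infty\,}
$$
be its Coxeter group.
The \emph{components} of $M$ are the connected components of the graph
in which $s$ and $t$ are joined when $3\le m_{st}\le\infty$.
They correspond to the irreducible factors of $W$.
A component, or a factor, that is neither of finite type nor of affine type
is said to be \emph{indefinite}.

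The problem of deciding which groups are quasi-projective goes back to Serre.
It has been much studied for groups attached to Coxeter matrices.
Kapovich and Millson~\cite{KM} used representations of Artin and Shephard groups
to produce Artin groups that are not quasi-projective.
The quasi-projective right-angled Artin groups were determined by
Dimca, Papadima and Suciu~\cite{DPS},
and the even ones by Blasco-Garc\'{\i}a and Cogolludo-Agust\'{\i}n~\cite{BC}.
For Coxeter groups, the closest earlier work is that of Py~\cite{Py},
who treated fundamental groups of \emph{compact} K\"ahler manifolds.
He combined the actions of Coxeter groups on trees with the factorization theorem
of Gromov and Schoen~\cite{GS}.

In this paper, we solve Serre's problem for Coxeter groups.
The varieties need not be compact, and they may have normal singularities.

\begin{theorem}\label{thm:coxeter}
For a Coxeter group $W$, the following are equivalent:
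\begin{itemize}
\item[(i)] $W$ is quasi-projective;
\item[(ii)] $W$ is the fundamental group of a normal variety;
\item[(iii)] each irreducible factor of $W$ is finite, is affine,
or has $m_{st}=\infty$ for all of its generators $s\ne t$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:virtual}
A Coxeter group has a subgroup of finite index that is the fundamental group
of a normal variety if and only if each of its indefinite factors is
virtually free or virtually the fundamental group of a closed surface.
\end{theorem}

\begin{remark}
The two lists are different.
The group $\mathrm{PGL}_2(\Z)$ is the Coxeter group with labels $2,3,\infty$.
It is not the fundamental group of any normal variety,
although its subgroup $\mathrm{PSL}_2(\Z)$ of index $2$ is quasi-projective.
\end{remark}

The restrictions in these theorems come from maps to curves.
A \emph{pencil} on a normal variety $X$ is a dominant rational map
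$f: X\dashrightarrow C$ to a smooth projective curve such that
$\C(C)$ is algebraically closed in $\C(X)$.
The general fiber of $f$ defines a finitely generated normal subgroup $N_f$
of $\pi_1(X)$ (see \S\ref{sec:pencils}), and we put
$$
\Gamma_f:=\pi_1(X)/N_f .
$$
We call $f$ \emph{hyperbolic} if it is a morphism and
$\Gamma_f$ is isomorphic to a lattice in $\mathrm{PSL}_2(\R)$.

\begin{theorem}\label{thm:factor}
Let $X$ be a normal variety, let $W$ be an irreducible indefinite Coxeter group,
and let $\varphi:\pi_1(X)\to W$ be a homomorphism whose image has finite index.
Then there is a hyperbolic pencil $f$ on $X$ such that
$\varphi$ factors through $\Gamma_f$.
\end{theorem}

Note that the pencil exists on $X$ itself, and not only on a finite covering.
A first application concerns plane curves.

\begin{corollary}\label{cor:plane}
Let $D\subset\P^2$ be a reduced curve, and let $\varphi$ be a surjection from
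$\pi_1(\P^2\setminus D)$ to an irreducible indefinite Coxeter group.
If no meridian of $D$ lies in $\Ker\varphi$,
then $D$ is contained in a finite union of members of one pencil of plane curves.
\end{corollary}

The second application is to Shephard groups.
Let integers $p_s\ge 2$ $(s\in S)$ be given, with $p_s=p_t$ whenever $m_{st}$ is odd.
The \emph{Shephard group} $G(M,p)$ is generated by elements $g_s$ $(s\in S)$,
subject to $g_s^{p_s}=1$ and to the Artin relations
\begin{equation}\label{eq:artin}
g_sg_tg_s\cdots=g_tg_sg_t\cdots
\qquad(\text{$m_{st}$ letters on each side, for $m_{st}<\infty$}).
\end{equation}
It is equal to $W$ when every $p_s$ is $2$.

\begin{definition}
A component of $M$ is \emph{of free type} if it can be partitioned into blocks
so that $m_{st}=\infty$ for $s,t$ in different blocks,
while $m_{st}=2$ and $\gcd(p_s,p_t)=1$ for distinct $s,t$ in the same block.
The corresponding factor of $G(M,p)$ is then a free product of finite cyclic groups.
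\end{definition}

\begin{theorem}\label{thm:shephard}
Suppose that each indefinite component $S'$ of $M$ satisfies at least one of the following:
\begin{itemize}
\item[(S1)] $p_s$ is even for every $s\in S'$;
\item[(S2)] $m_{st}=\infty$ for some $s,t\in S'$.
\end{itemize}
Then the following are equivalent:
\begin{itemize}
\item[(i)] $G(M,p)$ is quasi-projective;
\item[(ii)] $G(M,p)$ is the fundamental group of a normal variety;
\item[(iii)] each component of $M$ is of finite, affine or free type.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:coxeter} is the case where every $p_s$ is $2$.
Theorem~\ref{thm:shephard} also covers all graph products of finite cyclic groups.
It does not cover all Shephard groups; see Remark~\ref{rem:open}.

\medskip
We follow Py in using the trees of Dranishnikov and Januszkiewicz~\cite{DJ}.
In place of harmonic maps we use two older tools:
the construction of free quotients from actions on trees,
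as in Lubotzky~\cite{Lub} and Margulis--Vinberg~\cite{MV},
and Arapura's theorem on cohomology support loci~\cite{Ara}.
Actions of quasi-projective groups on trees also appear in
the recent work of Wu and Ye~\cite{WY} on braid groups.
For other restrictions on fundamental groups of normal varieties, see~\cite{ADH}.

\medskip
The paper is arranged as follows.
Section~\ref{sec:groups} collects the facts we need about Fuchsian groups and trees.
In \S\ref{sec:pencils}, we study the groups $\Gamma_f$ and
obtain pencils from actions on trees.
Theorems~\ref{thm:factor} and~\ref{thm:virtual} and Corollary~\ref{cor:plane}
are proved in \S\ref{sec:proof}.
In \S\ref{sec:shephard}, we prove (ii)$\Rightarrow$(iii) of Theorem~\ref{thm:shephard},
and in \S\ref{sec:construction}, we construct the varieties
required for (iii)$\Rightarrow$(i).

\bigskip
\noindent{\bf Conventions and Notation}
\begin{itemize}
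\item[(1)] Groups act on trees without inversion of edges.
\item[(2)] Base points are omitted when only normal subgroups
or conjugacy classes are involved.
\item[(3)] Finite coverings of a normal variety are regarded as normal varieties,
by the Riemann existence theorem.
\end{itemize}

\section{Fuchsian groups and trees}\label{sec:groups}

Let a finitely generated group $H$ act on a tree $T$.
We use the following standard facts; see \cite[I.5.4, I.6.5]{Serre} and \cite[\S7]{Bass}.
\begin{itemize}
\item[(T1)] If $a$, $b$ and $ab$ each fix a vertex, then $\gen{a,b}$ fixes a vertex.
A group with a finite orbit fixes a vertex.
\item[(T2)] If $H$ fixes no vertex, then there is a smallest non-empty
$H$-invariant subtree $T_H$.
Every vertex of $T_H$ has valence $\ge2$, and the graph $H\backslash T_H$ is finite.
\item[(T3)] Let $H^e$ be the subgroup generated by the stabilizers of the vertices.
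Then $H/H^e$ is isomorphic to the free group $\pi_1(H\backslash T)$.
\end{itemize}
We call the action \emph{minimal} if $H$ fixes no vertex and $T_H=T$.
A normal subgroup of finite index then acts minimally as well,
because its smallest invariant subtree is $H$-invariant.

\begin{lemma}\label{lem:trivial}
Suppose that $H$ acts minimally on $T$, and that $H/H^e$ is infinite.
Then every finitely generated normal subgroup $N$ of $H$ contained in $H^e$
acts trivially on $T$.
\end{lemma}

\begin{proof}
Suppose that $N$ fixes no vertex.
Then $T_N$ is $H$-invariant, so $T_N=T$ and $N\backslash T$ is finite.
On the other hand, the $N$-orbits in the $H$-orbit of a vertex $v$
are indexed by $H/NH_v$, and this set surjects onto the infinite set $H/H^e$.
Hence $N$ fixes a vertex.
Its fixed subtree is $H$-invariant, and is therefore $T$.
\end{proof}

\begin{lemma}\label{lem:valence}
Suppose that $H$ acts minimally on $T$,
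and let $H_1\subset H$ be a normal subgroup of finite index.
Let $v_1,\dots,v_k$ represent the $H$-orbits of vertices.
Suppose that the oriented edges starting at $v_i$ meet at least two $H_1$-orbits
for every $i$, and at least three for some $i$.
Then $b_1(H_1\backslash T)\ge2$.
\end{lemma}

\begin{proof}
Since $H_1$ is normal, every vertex of the finite connected graph $H_1\backslash T$
has valence $\ge 2$, and some vertex has valence $\ge3$.
Its Euler characteristic is therefore negative.
\end{proof}

Let $\Gamma$ be a lattice in $\mathrm{PSL}_2(\R)$. It has the following properties.
\begin{itemize}
\item[(F1)] The centralizer of each non-trivial element is cyclic.
\item[(F2)] Each subgroup of infinite index is a free product of cyclic groups~\cite{HKS}.
\end{itemize}

\begin{lemma}\label{lem:pair}
Let $a,b\in\Gamma$ be elements of finite order that satisfy
an Artin relation of length $m$, where $2\le m<\infty$.
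If $\gen{a,b}$ is not cyclic, then it has finite index in $\Gamma$,
and each of its actions on a tree fixes a vertex.
\end{lemma}

\begin{proof}
Let $w$ be either side of the Artin relation.
Conjugation by $w$ fixes $a$ and $b$ or interchanges them,
so $w^2=(ab)^m$ commutes with both.
By (F1), we have $(ab)^m=1$.
The assertion on trees now follows from (T1).
A free product of cyclic groups that is not cyclic
acts on a tree without a fixed vertex.
Hence the index is finite by (F2).
\end{proof}

\section{Fundamental groups of normal varieties with pencils}\label{sec:pencils}

Let $X$ be a normal variety, and put $G:=\pi_1(X)$.
This group is finitely generated.
We use two well-known facts.
\begin{itemize}
\item[(P1)] For a non-empty Zariski open subset $U$ of a normal variety $Y$,
the map $\pi_1(U)\to\pi_1(Y)$ is surjective,
and $B\cap U$ is connected for every connected open subset $B\subset Y$
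in the classical topology. (See~\cite[\S0]{FL}.)
\item[(P2)] A dominant morphism from a smooth variety to a smooth curve
induces a homomorphism of fundamental groups whose image has finite index.
\end{itemize}

Let $f:X\dashrightarrow C$ be a pencil.
By generic topological triviality~\cite{Ver},
there are a smooth affine open subset $U\subset X$ and
an affine open subset $C^\circ\subset C$ such that
$f:U\to C^\circ$ is a locally trivial fibration with connected fibers.
We call such a subset $U$ \emph{adapted} to $f$.
For a fiber $F$, we have an exact sequence
$$
\pi_1(F)\longrightarrow\pi_1(U)\longrightarrow\pi_1(C^\circ)\longrightarrow 1 .
$$
We define $N_f$ to be the image of $\pi_1(F)$ in $G$.
It is finitely generated, and it is normal by (P1).
Applying (P1) to $F$, we see that the same image is obtained
from any non-empty Zariski open subset of $F$.
Hence $N_f$ does not depend on $U$.
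The map $\pi_1(U)\to\Gamma_f$ factors through a surjection
$$
\theta:\pi_1(C^\circ)\to\Gamma_f .
$$

For morphisms from smooth varieties, the description of $\Gamma_f$
in the next proof is the orbifold form of Nori's exact sequence \cite{Nori, CKO}.

\begin{proposition}\label{prop:hyp}
If $\Gamma_f$ is not virtually abelian, then $f$ is hyperbolic.
\end{proposition}

\begin{proof}
Suppose that $f$ is not defined at $x\in X$.
By Zariski's main theorem, the closure of the graph of $f$ contains $\{x\}\times C$.
Let $X'$ be a resolution of this closure that is an isomorphism over $U$,
and let $D\subset X'$ be an irreducible curve that is mapped onto $\{x\}\times C$.
Let $X'_0\subset X'$ be the inverse image of $C^\circ$.
There are two homomorphisms $\pi_1(X'_0)\to\Gamma_f$,
one through $G$ and the other through $\theta$.
They agree on $\pi_1(U)$, and hence they are equal by (P1).
Consider the fundamental group of the normalization of $D\cap X'_0$.
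Its image under the first homomorphism is trivial,
and its image under the second has finite index by (P2).
Thus $\Gamma_f$ is finite, contrary to the assumption.
Therefore $f$ is a morphism.

For $c\in C\setminus C^\circ$, let $\gamma_c\in\pi_1(C^\circ)$ be a meridian of $c$,
and let $m_c$ be the order of $\theta(\gamma_c)$.
Let $\Gamma'$ be the quotient of $\pi_1(C^\circ)$ by the relations $\gamma_c^{m_c}=1$
for those $c$ with $m_c<\infty$.
Then $\theta$ induces a surjection $\Gamma'\to\Gamma_f$
that is injective on each $\gen{\gamma_c}$.
We show that it is an isomorphism.

Let $x\in X$.
Choose a disc $\Delta\subset C$ with center $f(x)$ such that
$\Delta\setminus\{f(x)\}\subset C^\circ$,
and a contractible open neighborhood $B$ of $x$ with $f(B)\subset\Delta$.
The image of $\pi_1(B\cap U)$ in $\Gamma'$ is trivial if $f(x)\in C^\circ$,
and lies in a conjugate of $\gen{\gamma_{f(x)}}$ otherwise.
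Its image in $\Gamma_f$ is trivial, because $B$ is simply connected.
Hence its image in $\Gamma'$ is trivial in both cases.

Thus the $\Gamma'$-covering of $U$ is trivial over each $B\cap U$.
By (P1), the direct image on $X$ of its sheaf of sections is constant on each $B$.
So the covering extends to $X$, and $\pi_1(U)\to\Gamma'$ factors through $G$.
The resulting map kills $N_f$, and gives an inverse of $\Gamma'\to\Gamma_f$.

Finally, $\Gamma'$ is the fundamental group of an oriented $2$-orbifold of finite type.
Since it is not virtually abelian, this orbifold has negative Euler characteristic,
and $\Gamma'$ is isomorphic to a lattice in $\mathrm{PSL}_2(\R)$.
\end{proof}

\begin{proposition}\label{prop:free}
Let $\psi$ be a surjection from $G$ to a free group $F_r$ of rank $r\ge2$.
Then there is a hyperbolic pencil $f$ on $X$ with $N_f\subset\Ker\psi$.
\end{proposition}

\begin{proof}
Let $U\subset X$ be a smooth affine open subset, and put
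$$
\Sigma:=\{\chi\in\operatorname{Hom}(\pi_1(U),\C^\times)\mid H^1(U,\C_\chi)\ne0\}.
$$
By Arapura's theorem \cite[\S V.1]{Ara},
each irreducible component of $\Sigma$ that has positive dimension
and contains the trivial character is of the form
$f^*\operatorname{Hom}(\pi_1(C'),\C^\times)$,
where $f:U\to C'$ is a surjective morphism to a smooth curve
with connected general fiber.

By (P1), $\pi_1(U)$ surjects onto $F_r$.
We have $H^1(F_r,\C_\chi)\ne0$ for every character $\chi$ of $F_r$,
and inflation is injective on $H^1$.
Hence the characters of $F_r$ form an $r$-dimensional subtorus contained in $\Sigma$.
It lies in a component as above, and we obtain a pencil $f$ such that
every character of $F_r$ is trivial on $\psi(N_f)$.
Thus $\psi(N_f)$ is a finitely generated normal subgroup of $F_r$
contained in the commutator subgroup.
A finitely generated normal subgroup of infinite index in a free group is trivial,
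so $\psi(N_f)=1$.
The pencil is hyperbolic by Proposition~\ref{prop:hyp}.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $X_1\to X$ be the finite Galois covering with fundamental group $G_1\subset G$,
and let $K\subset G$ be a normal subgroup of infinite index.
Let $f_1:X_1\to C_1$ be a hyperbolic pencil with $N_{f_1}\subset K$.
Then there is a hyperbolic pencil $f$ on $X$ with $N_f\cap G_1=N_{f_1}$.
\end{proposition}

\begin{proof}
Let $U_1$ be adapted to $f_1$, and let $\tau$ be a deck transformation.
The group $N_{f_1\circ\tau}$ is conjugate to $N_{f_1}$ in $G$,
so it is contained in $K\cap G_1$.
Suppose that $f_1$ is not constant on the general fiber of $f_1\circ\tau$.
Applying (P2) to an open subset of this fiber contained in $U_1$,
we find that the image of $N_{f_1\circ\tau}$ in $\Gamma_{f_1}$ has finite index.
This is impossible, since $\Gamma_{f_1}$ surjects onto
the infinite group $G_1/(K\cap G_1)$.

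It follows that the subfield $\C(C_1)\subset\C(X_1)$ is stable under the Galois group.
Its field of invariants $\C(C_1)\cap\C(X)$ has transcendence degree one,
and is algebraically closed in $\C(X)$.
So it defines a pencil $f:X\dashrightarrow C$.

Let $F$ be a general fiber of $f$ in an adapted subset,
and let $F_1$ be a connected component of its inverse image in $X_1$.
By covering theory, the image of $\pi_1(F_1)$ in $G$ is $N_f\cap G_1$.
Since $C_1\to C$ is finite, $F_1\cap U_1$ is a non-empty Zariski open subset
of a fiber of $f_1|_{U_1}$.
Hence the same image is $N_{f_1}$.
In particular $\Gamma_f$ contains $\Gamma_{f_1}$,
and $f$ is hyperbolic by Proposition~\ref{prop:hyp}.
\end{proof}

\begin{theorem}\label{thm:tree}
Let $G$ act minimally on a tree $T$.
Suppose that $b_1(G_1\backslash T)\ge2$ for some normal subgroup $G_1$ of finite index.
Then there is a hyperbolic pencil $f$ on $X$ such that $N_f$ acts trivially on $T$.
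\end{theorem}

\begin{proof}
Let $X_1$ be the covering that corresponds to $G_1$.
By (T3) and Proposition~\ref{prop:free},
there is a hyperbolic pencil $f_1$ on $X_1$ with $N_{f_1}\subset G_1^e$.
By Lemma~\ref{lem:trivial}, $N_{f_1}$ lies in the kernel $K$ of the action of $G$.
This kernel has infinite index by (T1).
Let $f$ be the pencil of Proposition~\ref{prop:descent}.
Then $N_f$ acts through a finite group, and hence fixes a vertex.
Its fixed subtree is $G$-invariant, and so it is $T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:factor}}\label{sec:proof}

We first recall some facts on Coxeter groups; see \cite{Bou, Davis}.
Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$
and with the symmetric form $B(\alpha_s,\alpha_t)=-2\cos(\pi/m_{st})$.
The group $W$ acts faithfully on $V$ by $s(v)=v-B(v,\alpha_s)\alpha_s$.
The \emph{roots} are the vectors $w\alpha_s$.
Each reflection of $W$ corresponds to a pair of roots $\pm\alpha$.
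Its \emph{wall} is the partition of $W$ into two half-spaces
according to the sign of $w^{-1}\alpha$.

Let $A$ be the ring generated by the numbers $B(\alpha_s,\alpha_t)$,
which are algebraic integers.
Then $L:=\bigoplus A\alpha_s$ is a $W$-invariant free abelian group of finite rank.
We put
$$
W(q):=\Ker\bigl(W\to\operatorname{Aut}(L/qL)\bigr).
$$
By Minkowski's lemma, $W(3)$ is torsion-free.
No element of $W(3)$ sends a root $\alpha$ to $-\alpha$.
Indeed, this would give $\alpha\in3L$, and hence $2=B(\alpha,\alpha)\in9A$.

Let $R_1,\dots,R_n$ be the $W(3)$-conjugacy classes of reflections.
The product of two distinct elements of $R_i$ is a non-trivial element of $W(3)$.
It has infinite order, and so their walls do not cross.
The walls of $R_i$ therefore have a dual tree $T_i$, on which $W(3)$ acts
(\cite{DJ}, \cite[\S14.1]{Davis}).
Its vertices are the classes of elements of $W$ not separated by any wall of $R_i$.
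Its oriented edges correspond equivariantly to the roots of the reflections in $R_i$.
The distance between two vertices is the number of walls of $R_i$ separating them.
If $o_i$ is the class of the identity, the word length thus satisfies
\begin{equation}\label{eq:length}
\ell(w)=\sum_{i=1}^n d_{T_i}(o_i,wo_i)\qquad(w\in W(3)).
\end{equation}

The following is the counterpart, for normal varieties,
of the factorization theorem of Py~\cite{Py}.

\begin{proposition}\label{prop:general}
Let $X$ be a normal variety, and let $\varphi:G=\pi_1(X)\to W$
be a homomorphism to any Coxeter group.
There is a multiple $q$ of $3$ such that $G_1:=\varphi^{-1}(W(q))$
and the corresponding covering $X_1$ satisfy one of the following for each $i$:
\begin{itemize}
\item[(a)] $G_1$ fixes a vertex of $T_i$;
\item[(b)] $G_1$ acts by translations on a line in $T_i$;
\item[(c)] there is a hyperbolic pencil $f_i$ on $X_1$ such that $N_{f_i}$
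acts trivially on a $G_1$-invariant subtree of $T_i$ that contains an edge.
\end{itemize}
If {\rm (c)} holds for no $i$, then $\varphi(G_1)$ is abelian.
\end{proposition}

\begin{proof}
Put $H:=\varphi^{-1}(W(3))$.
If $H$ fixes a vertex of $T_i$, then (a) holds for any choice of $q$.
For each of the other indices, let $T_i'$ be the smallest $H$-invariant subtree.
Choose representatives of the finitely many $H$-orbits of its vertices.
At each representative, choose three outgoing edges of $T_i'$ if possible,
and two otherwise.
These edges form a finite set of roots.
Take a multiple $q$ of $3$ such that these roots are distinct modulo $qL$.
They then lie in distinct $G_1$-orbits.

Suppose that $T_i'$ is a line.
An element reversing it would fix a vertex and interchange the two edges there.
By the choice of $q$ and the normality of $G_1$, there is no such element in $G_1$.
Hence (b) holds.
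If $T_i'$ is not a line, then $b_1(G_1\backslash T_i')\ge2$ by Lemma~\ref{lem:valence},
and Theorem~\ref{thm:tree}, applied to $X_1$, gives (c).

Suppose that only (a) and (b) occur.
Then the commutator subgroup of $\varphi(G_1)$ fixes a vertex in every $T_i$.
By \eqref{eq:length}, its elements have bounded length.
It is thus a finite subgroup of $W(3)$, and is trivial.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $W$ be irreducible and indefinite, and let $W'\subset W$ have finite index.
\begin{itemize}
\item[(1)] A $W'$-invariant subspace of $V$ is contained in $\Rad B$ or is equal to $V$.
\item[(2)] The group $W'$ is not abelian.
\item[(3)] Every finite normal subgroup of $W'$ is trivial.
\end{itemize}
\end{lemma}

\begin{proof}
The form $B$ is indefinite.
The space $\bar V:=V/\Rad B$ has dimension $\ge3$.
Indeed, in signature $(1,1)$, two non-proportional vectors of norm $2$
have product of absolute value $>2$, whereas $|B(\alpha_s,\alpha_t)|\le2$.

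By the theorem of Benoist and de la Harpe~\cite{BH},
the Zariski closure of $W$ is the group of all isometries of $B$
that fix $\Rad B$ pointwise.
The Zariski closure of $W'$ contains the identity component of this group.
That component acts irreducibly on $\bar V$, through a non-abelian group.
It also contains the maps $v\mapsto v+\lambda(\bar v)$
for all $\lambda\in\operatorname{Hom}(\bar V,\Rad B)$.
This proves (1) and (2).

Let $w$ belong to a finite normal subgroup of $W'$.
The centralizer of $w$ has finite index in $W$, and preserves $(w-1)V$.
Since $w$ has finite order, it is conjugate into a finite standard parabolic subgroup.
Hence $B$ is positive definite on $(w-1)V$.
By (1), this subspace is zero, and $w=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Take $G_1$ and $X_1$ as in Proposition~\ref{prop:general}.
By Lemma~\ref{lem:dense}(2), case (c) occurs for some $i$.
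Then $\varphi(N_{f_i})$ fixes each vector in the $\varphi(G_1)$-orbit of some root.
This orbit spans $V$ by Lemma~\ref{lem:dense}(1), so $\varphi(N_{f_i})=1$.
Proposition~\ref{prop:descent}, with $K=\Ker\varphi$,
gives a hyperbolic pencil $f$ on $X$ with $N_f\cap G_1=N_{f_i}$.
Thus $\varphi(N_f)$ is a finite normal subgroup of $\varphi(G)$.
It is trivial by Lemma~\ref{lem:dense}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:virtual}]
The condition is sufficient, because a subgroup of finite index is then
the fundamental group of a product of smooth curves.

Conversely, let $W_1,\dots,W_k$ be the irreducible factors.
After passing to a finite covering, we have $\pi_1(X)=H_1\times\dots\times H_k$,
where $H_j\subset W_j$ is torsion-free of finite index.
Suppose that $W_1$ is indefinite.
By Theorem~\ref{thm:factor}, there is a hyperbolic pencil $f$
with $N_f\subset H_2\times\dots\times H_k$.
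Then
$$
\Gamma_f=H_1\times\bigl((H_2\times\dots\times H_k)/N_f\bigr).
$$
Since $H_1$ is not abelian, the second factor is trivial by (F1).
Thus $H_1$ is a torsion-free lattice in $\mathrm{PSL}_2(\R)$.
It is therefore free or the fundamental group of a closed surface.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
Let $f$ be the pencil given by Theorem~\ref{thm:factor}.
Its target is $\P^1$.
Suppose that $f$ is not constant on an irreducible component $D_j$ of $D$.
Then a general member of the pencil meets $D_j$ transversely at a smooth point of $D$.
A small loop around this point in that member is a meridian of $D_j$.
It lies in $N_f\subset\Ker\varphi$, which contradicts the assumption.
\end{proof}

\section{Shephard groups}\label{sec:shephard}

In this section, we prove (ii)$\Rightarrow$(iii) of Theorem~\ref{thm:shephard}.
Suppose that $G(M,p)=\pi_1(X)$ for a normal variety $X$.
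Let $S'$ be an indefinite component, and let $G'$ and $W'$ be
the corresponding direct factors of $G(M,p)$ and $W$.
Note that $|S'|\ge3$.

\begin{proposition}\label{prop:S1}
If $S'$ satisfies {\rm (S1)}, then $m_{st}=\infty$ for all distinct $s,t\in S'$.
\end{proposition}

\begin{proof}
By (S1), there is a surjection $\pi_1(X)\to W'$
that sends $g_s$ to $s$ for $s\in S'$, and kills the other generators.
By Theorem~\ref{thm:factor}, it factors through a lattice $\Gamma_f$.
Suppose that $m_{st}<\infty$.
The subgroup of $\Gamma_f$ generated by the images of $g_s$ and $g_t$
is mapped onto the dihedral subgroup $\gen{s,t}$ of order $2m_{st}$ in $W'$.
Hence it is not cyclic, and it has infinite index because $W'$ is infinite.
This contradicts Lemma~\ref{lem:pair}.
\end{proof}

Under (S2), there need not be a surjection onto $W'$.
We use instead a representation of $G'$ by complex reflections.
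It is a variant of the reflection representation of the Hecke algebra~\cite{CIK}.

Put $\eta_s:=\exp(\pi\sqrt{-1}/p_s)$.
We define a symmetric matrix $(c_{st})$ on $S'$.
Put $c_{ss}:=1-\eta_s^2$.
Put $c_{st}:=0$ if $m_{st}=2$, and $c_{st}:=1$ if $m_{st}=\infty$.
In the other cases, choose $c_{st}$ with
\begin{equation}\label{eq:c}
c_{st}^2=-\eta_s^2-\eta_t^2-2\eta_s\eta_t\cos\frac{2\pi}{m_{st}} .
\end{equation}
The right-hand side equals
$-2\eta_s\eta_t\bigl(\cos(\pi/p_s-\pi/p_t)+\cos(2\pi/m_{st})\bigr)$,
which is not zero.
Thus, for $s\ne t$, we have $c_{st}=0$ exactly when $m_{st}=2$.

Let $E$ be the complex vector space with basis $e_s,e'_s$ $(s\in S')$.
We define linearly independent linear forms $\lambda_s$ on $E$ by
$\lambda_s(e_t)=c_{st}$ and $\lambda_s(e'_t)=\delta_{st}$, and put
$$
r_s(v):=v-\lambda_s(v)e_s .
$$

\begin{lemma}\label{lem:rep}
The assignment $g_s\mapsto r_s$ defines a representation $\rho$ of $G'$.
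\end{lemma}

\begin{proof}
The map $r_s$ is a complex reflection with eigenvalue $\eta_s^2$,
so its order is $p_s$.
The relation \eqref{eq:artin} is clear for $m_{st}=2$.
Let $3\le m:=m_{st}<\infty$, and put $\vartheta:=2\pi/m$ and $\mu:=-\eta_s\eta_t$.

To check \eqref{eq:artin}, we regard $\eta_s$ and $\eta_t$ as variables,
equal to each other if $m$ is odd, and let $c_{st}$ vary according to \eqref{eq:c}.
By continuity, we may assume that
$c_{ss}c_{tt}-c_{st}^2=1-2\mu\cos\vartheta+\mu^2$ is not zero.
Then $E$ is the direct sum of $\C e_s+\C e_t$ and a subspace fixed by $r_s$ and $r_t$.
On the first summand, $Q:=r_sr_t$ has trace $2\mu\cos\vartheta$ and determinant $\mu^2$,
so its eigenvalues are $\mu\exp(\pm\sqrt{-1}\vartheta)$.

If $m$ is even, then $Q^{m/2}$ is a scalar there, and the relation follows.
If $m=2k+1$, then on this summand we have
\begin{align*}
\sin\vartheta\cdot Q^k&=\mu^{k-1}\bigl(\sin k\vartheta\cdot Q-\mu\sin(k-1)\vartheta\bigr),\\
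Qr_s-r_tQ&=(\eta_s^2+c_{st}^2)(r_s-r_t)=\mu(1+2\cos\vartheta)(r_s-r_t).
\end{align*}
Hence
$$
\sin\vartheta\cdot(Q^kr_s-r_tQ^k)
=\mu^k\bigl(\sin k\vartheta+\sin(k+1)\vartheta\bigr)(r_s-r_t)=0,
$$
which is the required relation.
\end{proof}

From now on, we assume (S2).
Fix $s,t\in S'$ with $m_{st}=\infty$, and put $J:=S'\setminus\{s,t\}$.
For $I\subset S'$, let $G_I\subset G'$ be generated by the elements $g_u$ with $u\in I$.
No defining relation involves both $g_s$ and $g_t$, and hence
$$
G'=G_{J\cup\{s\}}*_{G_J}G_{J\cup\{t\}} .
$$
Let $T$ be the tree of this amalgam, whose edges are the cosets $gG_J$.
Let $K\subset G_J$ be the kernel of the action of $G'$ on $T$.
We put $E_J:=\sum_{u\in J}\C e_u$ and
$$
P:=\{g\in G'\mid(\rho(g)-1)E\subset E_J\}.
$$
This is a subgroup that contains $G_J$ but contains neither $g_s$ nor $g_t$.
In particular, $G_J$ is a proper subgroup of both factors of the amalgam,
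and the action on $T$ is minimal.

\begin{lemma}\label{lem:b1}
We have $b_1(G_1\backslash T)\ge2$ for some normal subgroup $G_1\subset G'$ of finite index.
\end{lemma}

\begin{proof}
Since $S'$ is connected and $|S'|\ge3$,
we may assume that $c_{su}\ne0$ for some $u\in J$,
after interchanging $s$ and $t$ if necessary.
The image of $\rho(g_s^{-1}g_ug_s)-1$ is spanned by $r_s^{-1}e_u$,
which is not in $E_J$.
Hence none of the four elements
$$
g_t,\qquad g_s,\qquad g_ug_s,\qquad g_s^{-1}g_ug_s
$$
belongs to $P$.

Membership in $P$ means that the entries of $\rho(g)-1$ vanish
outside the rows indexed by the vectors $e_v$ $(v\in J)$.
For each of the four elements, choose a non-zero entry outside these rows.
All matrices of $\rho(G')$ have entries in a finitely generated subring of $\C$.
This ring has a maximal ideal that avoids the four chosen entries,
and the residue field is finite.
Let $G_1$ be the kernel of $\rho$ modulo this ideal.
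Then none of the four elements lies in $G_1G_J$.

It follows that the edges $G_J$, $g_sG_J$ and $g_ug_sG_J$
at the vertex $G_{J\cup\{s\}}$ lie in distinct $G_1$-orbits.
The same holds for the edges $G_J$ and $g_tG_J$ at the vertex $G_{J\cup\{t\}}$.
We conclude by Lemma~\ref{lem:valence}.
\end{proof}

\begin{lemma}\label{lem:K}
Let $u,v\in S'$ be distinct.
\begin{itemize}
\item[(1)] If $m_{uv}\ne2$, then $g_u$ and $g_v$ do not commute in $G'/K$.
\item[(2)] If $g_u^ag_v^b\in K$, then $p_u$ divides $a$ and $p_v$ divides $b$.
\end{itemize}
\end{lemma}

\begin{proof}
The subspace $E_K:=\sum_{k\in K}(\rho(k)-1)E$ is $G'$-invariant
and is contained in $E_J$.
It contains none of the vectors $e_x$ $(x\in S')$.
Indeed, if $e_x\in E_K$ and $c_{yx}\ne0$, then $e_y\in E_K$,
because $(r_y-1)e_x=-c_{yx}e_y$.
Since $S'$ is connected, we would obtain $e_s\in E_J$, which is false.

Consider two reflections $1-e\otimes\lambda$ and $1-\tilde e\otimes\tilde\lambda$,
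where $e,\tilde e$ are linearly independent and so are $\lambda,\tilde\lambda$.
Their product minus the identity is
$$
-e\otimes\bigl(\lambda-\lambda(\tilde e)\tilde\lambda\bigr)-\tilde e\otimes\tilde\lambda ,
$$
and the image of this map is $\C e+\C\tilde e$.

If $m_{uv}\ne2$, this applies to $r_u$ and $r_vr_u^{-1}r_v^{-1}$, since $c_{uv}\ne0$.
The image then contains $e_u$, so the commutator of $g_u$ and $g_v$ is not in $K$.
This proves (1).
In the same way, the image of $r_u^ar_v^b-1$ contains $e_u$ if $p_u\nmid a$,
and contains $e_v$ if $p_v\nmid b$.
This proves (2).
\end{proof}

\begin{proposition}\label{prop:S2}
If $S'$ satisfies {\rm (S2)}, then it is of free type.
\end{proposition}

\begin{proof}
Let $\pi_1(X)$ act on $T$ through $G'$.
By Lemma~\ref{lem:b1} and Theorem~\ref{thm:tree},
the map $\pi_1(X)\to G'/K$ factors through a lattice $\Gamma_f$.
Let $a_u\in\Gamma_f$ be the image of $g_u$ for $u\in S'$.
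It is non-trivial by Lemma~\ref{lem:K}(2).

Suppose that $3\le m_{uv}<\infty$.
Then $\gen{a_u,a_v}$ is not cyclic by Lemma~\ref{lem:K}(1).
By Lemma~\ref{lem:pair}, it has finite index in $\Gamma_f$ and fixes a vertex of $T$.
Then $\Gamma_f$ fixes a vertex by (T1), contrary to minimality.
Hence $m_{uv}\in\{2,\infty\}$ for all distinct $u,v\in S'$.

By Lemma~\ref{lem:K}(1), we have $m_{uv}=2$ if and only if $a_u$ and $a_v$ commute.
By (F1), commutation is an equivalence relation
on the non-trivial elements of $\Gamma_f$.
This gives the partition of $S'$ into blocks.
For distinct $u,v$ in one block, $\gen{a_u,a_v}$ is cyclic by (F1),
and it is isomorphic to $\Z/p_u\times\Z/p_v$ by Lemma~\ref{lem:K}(2).
Therefore $p_u$ and $p_v$ are coprime.
\end{proof}

Propositions~\ref{prop:S1} and~\ref{prop:S2} together give (ii)$\Rightarrow$(iii).

\section{Construction of the varieties}\label{sec:construction}

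We impose relations on meridians by means of a morphism with multiple fibers.
The construction is an explicit form of the familiar replacement of an orbifold
by a bundle over it with simply connected fibers.

\begin{proposition}\label{prop:realize}
Let $D\subset\A^n$ be a reduced hypersurface with irreducible components
$D_1,\dots,D_k$, and let $\gamma_i$ be a meridian of $D_i$.
For any positive integers $q_1,\dots,q_k$,
the quotient of $\pi_1(\A^n\setminus D)$ by the relations $\gamma_i^{q_i}=1$
is quasi-projective.
\end{proposition}

\begin{proof}
For $q\ge1$, let $Z_q$ be the smooth quasi-projective threefold of triples $(l,x,y)$,
where $l\in\P^1$, $x\in\OOO(-1)_l$ and $y\in\OOO(q)_l\setminus\{0\}$.
It carries the regular function $h_q:=x^qy$.
The map $(x,h_q)$ identifies the open subset $\{x\ne0\}$
with $(\A^2\setminus\{0\})\times\C^\times$.

Let $\delta_i$ be an irreducible polynomial defining $D_i$,
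and put $Y:=\A^n\setminus\Sing D$.
We put
$$
X:=\{(z,w_1,\dots,w_k)\in Y\times Z_{q_1}\times\dots\times Z_{q_k}
\mid h_{q_i}(w_i)=\delta_i(z)\ \text{for all $i$}\}.
$$
At a point of $Y$, at most one $\delta_i$ vanishes,
and its differential is not zero there.
Moreover $h_q$ is a submersion where it does not vanish.
Hence $X$ is smooth.

The inverse image of $\A^n\setminus D$ in $X$ is
$$
X^\circ\cong(\A^n\setminus D)\times(\A^2\setminus\{0\})^k ,
$$
so $\pi_1(X^\circ)=\pi_1(\A^n\setminus D)$.
The complement of $X^\circ$ is the disjoint union of the hypersurfaces
$\Theta_i:=\{x_i=0\}$.
In particular, $X^\circ$ is dense and $X$ is irreducible.
Each $\Theta_i$ is irreducible,
because it is the product of $D_i\cap Y$,
the complement of the zero section in $\OOO(q_i)$,
and $(\A^2\setminus\{0\})^{k-1}$.

The map $\pi_1(X^\circ)\to\pi_1(X)$ is surjective,
and its kernel is normally generated by one meridian of each $\Theta_i$;
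see, for example, \cite[\S3]{Shi}.
Along $\Theta_i$, the projection $X\to Z_{q_i}$ is a submersion.
Hence $\delta_i=x_i^{q_i}y_i$ vanishes to order exactly $q_i$ along $\Theta_i$.
A meridian of $\Theta_i$ is therefore mapped to a conjugate of $\gamma_i^{q_i}$,
and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:shephard} and~\ref{thm:coxeter}]
The implication (i)$\Rightarrow$(ii) is trivial,
and (ii)$\Rightarrow$(iii) was proved in \S\ref{sec:shephard}.
Products of quasi-projective groups are quasi-projective.
So, to prove (iii)$\Rightarrow$(i), we may assume that $M$ is connected.

If $M$ is of free type, we apply Proposition~\ref{prop:realize}
to a finite subset of $\A^1$ with one point for each block.

Suppose that $M$ is of finite or affine type.
Then $W$ acts as a reflection group on a Euclidean space,
whose complexification we denote by $V_\C$.
The quotient $V_\C/W$ is an affine space $\A^n$.
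In the finite case, this is Chevalley's theorem.
In the affine case, $V_\C/W$ is the quotient of an algebraic torus
by a finite Weyl group, and the character group of this torus is the weight lattice.
The ring of invariants is then a polynomial ring \cite[VI, \S3]{Bou}.

The images of the reflecting hyperplanes form an algebraic hypersurface $D\subset\A^n$.
By Brieskorn~\cite{Bri} in the finite case and
Nguyen Viet Dung~\cite{Ng} in the affine case,
$\pi_1(\A^n\setminus D)$ is generated by elements $g_s$
with the defining relations \eqref{eq:artin}.
Here $g_s$ is a meridian of the image of the hyperplane of $s$.
Every irreducible component of $D$ arises from some $s$.
Two generators give the same component only if they are conjugate in $W$,
that is, only if they are joined by a chain of odd labels.
In that case they have the same order $p_s$.
Proposition~\ref{prop:realize} now shows that $G(M,p)$ is quasi-projective.

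Finally, suppose that every $p_s$ is $2$.
Then (S1) holds, and each block of a component of free type has one element.
This gives Theorem~\ref{thm:coxeter}.
\end{proof}

\begin{remark}\label{rem:open}
The proof of (iii)$\Rightarrow$(i) does not use (S1) or (S2).
We do not know whether (ii)$\Rightarrow$(iii) holds without them.
The case left open is that of an indefinite component in which
every $m_{st}$ is finite and some $p_s$ is odd,
such as the diagram $E_{10}$ with all $p_s$ equal to $3$.
Neither of our two constructions of trees applies to such a group.
\end{remark}

\end{document}
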